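\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}\newcommand{\HH}{{\mathbb H}}
\newcommand{\an}{{\mathcal O}}\newcommand{\An}{{\mathcal A}}\newcommand{\J}{{\mathcal J}}
\newcommand{\ideal}{{\mathcal I}}\newcommand{\ceros}{{\mathcal Z}}
\newcommand{\gta}{{\mathfrak a}}\newcommand{\gtb}{{\mathfrak b}}
\newcommand{\gtp}{{\mathfrak p}}\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\gtf}{{\mathfrak f}}\newcommand{\gtg}{{\mathfrak g}}\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\rr}[1]{\sqrt[\mathsf{r}]{#1}}
\newcommand{\ra}[1]{\sqrt[\mathsf{ra}]{#1}}
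\newcommand{\rl}[1]{\sqrt[\text{\rm\L}]{#1}}

\begin{document}

\title[A real Nullstellensatz without saturation]{A real Nullstellensatz without saturation\\ for analytic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a real-analytic manifold of dimension at most three \L ojasiewicz's radical $\rl{\gta}$ of \emph{every} ideal $\gta$ of global analytic functions equals its real-analytic radical $\ra{\gta}$. No saturation is involved. This follows from a real analogue of the Brian\c con--Skoda theorem: there is an absolute constant $m$ such that $|g|\leq|f|$ implies an identity $g^{2m}+\sum_{k\geq1}a_k^2=hf$. For a $C$-analytic set of any dimension we prove $\ideal(\ceros(\gta))=\widetilde{\ra{\gta}}$ with no hypothesis on $\ceros(\gta)$. The equality of the unsaturated radicals fails on singular sets, and on $\R^n$ it implies a linear degree bound in Hilbert's 17th Problem for definite forms in $n-1$ variables.
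\end{abstract}

\maketitle

\section*{Introduction}

This paper is about turning inequalities between global analytic functions into algebraic identities. Let $X\subset\R^n$ be a $C$-analytic set. An ideal $\gta$ of the ring $\an(X)$ has a \emph{real radical}, a \emph{real-analytic radical} and a \emph{\L ojasiewicz radical}:
\begin{align*}
\rr{\gta}&:=\{g:\ g^{2m}+a_1^2+\cdots+a_p^2\in\gta\ \text{for some } m,p\geq1,\ a_k\in\an(X)\},\\
\ra{\gta}&:=\{g:\ g^{2m}+\textstyle\sum_{k\geq1}a_k^2\in\gta\ \text{for some } m\geq1,\ a_k\in\an(X)\},\\
\rl{\gta}&:=\{g:\ g^{2m}\leq f\ \text{on $X$ for some } m\geq1,\ f\in\gta\}.
\end{align*}
The series must converge normally on the compact subsets of a complexification of $X$. These are radical ideals and $\rr{\gta}\subset\ra{\gta}\subset\rl{\gta}$. The \emph{saturation} of an ideal $\gtb$ is $\tilde{\gtb}:=H^0(X,\gtb\an_X)$.

Acquistapace, Broglia and Fernando \cite[Thm.~2]{abf} proved that the ideal of the zero-set of $\gta$ is
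$$
\ideal(\ceros(\gta))=\widetilde{\rl{\gta}}.
$$
The right hand side is defined by an inequality, so they went on to compare $\rl{\gta}$ with the other two radicals. Their comparison \cite[Thm.~3]{abf} has two limitations.
\begin{itemize}
\item[(1)] It concerns only the saturations of the radicals, see \cite[\S5]{abf}. The radicals themselves are known to agree on manifolds of dimension $\leq2$, where non-negative functions are sums of squares without denominators \cite{bks}. That reason fails in dimension $3$.
\item[(2)] It assumes a positive answer to Hilbert's 17th Problem for the functions with zero-set $\ceros(\gta)$. The literature provides one if $\ceros(\gta)$ is compact \cite{ja,ru} (see \cite{be2} for bounds), if its connected components are compact \cite{abfr}, or if $X$ is a surface \cite{fe}.
\end{itemize}

\subsection*{The Nullstellensatz without saturation}
Our main result removes both limitations in dimension three.

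\begin{mthm}\label{main}
There is an absolute constant $m$ with the following property. Let $X\subset\R^n$ be a closed analytic submanifold of dimension $\leq3$ and let $f,g\in\an(X)$ satisfy $|g|\leq|f|$. Then there are $h,a_k\in\an(X)$ such that
$$
g^{2m}+\sum_{k\geq1}a_k^2=hf.
$$
In particular, $\rl{\gta}=\ra{\gta}$ for every ideal $\gta$ of $\an(X)$.
\end{mthm}

The essential point is that the exponent does not depend on the singularities of $f$, which may become arbitrarily bad at infinity. A representation of $f^2-g^2$ as a sum of squares of meromorphic functions gives no such control, and neither does Risler's local Nullstellensatz \cite{ri}. To our knowledge the uniformity is new even for germs and for compact $X$, where the sums can be taken finite (Remark \ref{finite}). Its complex model is the theorem of Brian\c con and Skoda \cite{bs}. The closest real result is the linear degree bound on projective curves of Blekherman, Smith and Velasco \cite{bsv}.

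We deduce exactly when the Nullstellensatz holds in its classical shape.

\begin{mcor}\label{cor}
Let $X$ be as in Theorem \ref{main} and let $\gta$ be a saturated (for instance, finitely generated) ideal. Then $g\in\ra{\gta}$ if and only if there is an $\ell\geq1$ such that every point of $X$ has a neighbourhood on which $|g|^\ell\leq|f|$ for some $f\in\gta$. Hence $\ideal(\ceros(\gta))=\ra{\gta}$ if and only if each $g\in\ideal(\ceros(\gta))$ has bounded local \L ojasiewicz exponents with respect to $\gta$.
\end{mcor}

\subsection*{Arbitrary dimension}
On the way we remove limitation (2) for infinite sums on all $C$-analytic sets.

\begin{mthm}\label{sat}
Let $X\subset\R^n$ be a $C$-analytic set and $\gta$ an ideal of $\an(X)$. Then $\ideal(\ceros(\gta))=\widetilde{\ra{\gta}}$.
\end{mthm}

On singular sets the two radicals may differ before saturation (Example \ref{cusps}). The best statement one can hope for is therefore $\rl{\gta}=\rr{\gta}$ on every manifold. We do not prove this: Theorem \ref{main} stops at dimension three, and it uses infinite sums if $X$ is not compact. Proposition \ref{barrier} shows that dimension four would give a linear degree bound in Hilbert's 17th Problem for definite ternary forms, for which Hilbert's own bound \cite{hi} is quadratic.

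\subsection*{Structure of the article}
Section \ref{s1} contains preliminaries. In Section \ref{s2} we prove a Positivstellensatz on Stein manifolds and deduce Theorem \ref{sat}. In Section \ref{s3} we obtain identities on singular surfaces that are controlled by a Jacobian. Section \ref{s4}, the core of the paper, uses Newton's method and multiplier ideals to derive from them a uniform exponent for germs in three variables. In Section \ref{s5} we prove Theorem \ref{main} and discuss its limits.

\section{Preliminaries on Stein algebras and arcs}\label{s1}

\subsection{General terminology}\label{gen}
Let $\Omega$ be a connected Stein manifold with an antiholomorphic involution $\sigma$, and let $M$ be the fixed locus of $\sigma$. Let $\An$ be the ring of \emph{invariant} holomorphic functions, those with $a=\overline{a\circ\sigma}$. We write $\Sigma$ for the set of all sums $\sum_ka_k^2$ such that $a_k\in\An$ and $\sum_k\sup_K|a_k|^2<\infty$ for every compact $K\subset\Omega$. By the mean value inequality, it is equivalent to ask that $\sum_k|a_k|^2$ be locally bounded. In a finite dimensional quotient of a local ring such a series becomes a finite sum of squares, because its Gram matrix converges.

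For $h=(h_1,\ldots,h_r)\in\An^r$ let $\Sigma[h]:=\sum_{I}\Sigma\cdot\prod_{i\in I}h_i$ be the preordering generated by $\Sigma$ and $h$. If $p_1,p_2,\ldots\in\Sigma[h]$, then $\sum_j\varepsilon_jp_j\in\Sigma[h]$ whenever the constants $\varepsilon_j>0$ decrease fast enough. The same holds for $\Sigma+f\An$. For prime cones and the abstract Positivstellensatz we refer to \cite[Ch.~4]{bcr}. The \emph{support} of a preordering $P$ of an $\R$-algebra is the ideal $P\cap-P$.

We call a prime ideal of $\An$ \emph{closed} if it has a zero in $\Omega$. By Forster's results (\cite{fo}, see \cite[Lem.~1.1, Thm.~2.1]{abf}), the closed primes are the ideals of the sets $W\cup\sigma(W)$ with $W\subset\Omega$ irreducible analytic. The \emph{components} of an invariant analytic set are understood to be of this form. By Cartan's Theorems A and B, the localisation of $\An$ at a closed prime is noetherian.

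\subsection{Taylor expansions along a subvariety}\label{taylor}
Let $\gtp$ be a closed prime with zero-set $Y$ of codimension $c\geq1$ and residue field $\kappa$. Choose invariant functions $(x',t)$, with $t=(t_1,\ldots,t_c)$ in $\gtp$, which are local coordinates at the general point of $Y$. Expansion in $t$ gives a homomorphism
$$
\An_\gtp\to\kappa[[t]],\qquad a\mapsto\hat a:=\sum_\mu\frac{\partial_t^\mu a\bmod\gtp}{\mu!}\,t^\mu.
$$
It induces isomorphisms $\An_\gtp/\gtp^K\An_\gtp\cong\kappa[[t]]/(t)^K$ for all $K$.

An ordering of $\kappa$ is \emph{admissible} if the elements of $\Sigma$ are non-negative in it. We say that $\gtp$ has the \emph{Artin--Lang property} if any finitely many elements of $\An$ that are positive in a common admissible ordering are positive at a common point of $Y\cap M$.

\begin{lem}[Transfer]\label{transfer}
Assume that $\gtp$ has the Artin--Lang property. Let $\alpha$ be a prime cone of $\kappa[[t]]$ that induces an admissible ordering on $\kappa$ and at which $|t|>0$. Suppose that finitely many $a_i,e_j\in\An_\gtp$ satisfy $\hat a_i\geq2|t|^k$ and $|\hat e_j|\leq|t|^K$ at $\alpha$, where $K>k$. Then there is a point $y\in Y\cap M$, at which these functions are analytic and $(x',t)$ are coordinates, and there are points $x\in M$ arbitrarily close to $y$ such that
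$$
t(x)\neq0,\qquad a_i(x)\geq|t(x)|^k,\qquad|e_j(x)|\leq3|t(x)|^K.
$$
\end{lem}
\begin{proof}
The elements of $1+(t)$ are squares, so those of $(t)$ are infinitesimal over $\kappa$ at $\alpha$. Thus the Taylor polynomials $a_i^*,e_j^*\in\kappa[t]$ of degree $K$ satisfy
\begin{equation}\label{trunc}
a_i^*(t)\geq\tfrac32|t|^k,\qquad|e_j^*(t)|\leq2|t|^K
\end{equation}
at $\alpha$. By Tarski's principle, \eqref{trunc} has arbitrarily small non-zero solutions in the real closure of $\kappa$. By quantifier elimination this is expressed by the signs of finitely many elements of $\kappa$. The Artin--Lang property realises these signs at a point $y\in Y\cap M$ outside any prescribed proper analytic subset of $Y$. Taylor's formula at $y$ concludes the proof.
\end{proof}

\subsection{Orders along arcs}\label{arcs}
Put $\an_3:=\R\{x_1,x_2,x_3\}$. An \emph{arc} is a triple $\gamma\in(s\C\{s\})^3$; it is \emph{real} if its coefficients are real. For $a\in\an_3$ let $\nu(a)=\nu_\gamma(a)$ be the order in $s$ of $a(\gamma)$. The order of a tuple or an ideal is the least order of its elements. Let $D^k\gta$ be the ideal generated by the derivatives of order $\leq k$ of the elements of $\gta$. For $\rho>0$ set
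$$
\nu_\rho(\gta):=\min_{k\geq0}\big(\nu(D^k\gta)+k\rho\big).
$$
For $\gta\neq0$ this is a continuous non-decreasing function of $\rho$ that tends to $\nu(\gta)$ as $\rho\to\infty$. These definitions make sense for formal arcs too. We use the following standard facts.
\begin{itemize}
\item[(A1)] For rational $\rho$, $\nu_\rho$ is the order along $\gamma+s^\rho w$ for a general $w\in\R^3$. Hence $\nu_\rho$ is a valuation, and an inequality $\nu(\gta)\leq c\,\nu(\gtb)$ valid on all real arcs implies $\nu_\rho(\gta)\leq c\,\nu_\rho(\gtb)$ on all real arcs.
\item[(A2)] By Taylor's formula, two formal arcs whose difference has order $\geq\rho$ define the same $\nu_\rho$.
\item[(A3)] By curve selection, if $\nu(\gta)\leq\nu(\gtb)$ on all real (resp.\ all) arcs, then $|\gtb|\leq C|\gta|$ near the origin of $\R^3$ (resp.\ $\C^3$). Here $|\gta|$ is the norm of a tuple of generators.
\item[(A4)] Every ideal $\gta$ is integral over an ideal generated by three of its elements \cite{nr}. Such a \emph{reduction} computes $\nu(\gta)$ and $\nu_\rho(\gta)$ for all formal arcs.
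\end{itemize}

For $\lambda>0$ and $a\neq0$, the \emph{multiplier ideal} $\J(a^\lambda)$ consists of the $b\in\an_3$ such that $|b|^2|a|^{-2\lambda}$ is integrable near $0\in\C^3$. It equals $(a)$ for $\lambda=1$ and $\an_3$ for small $\lambda$. The subadditivity theorem \cite{del} gives
\begin{equation}\label{subadd}
\J(a^{2\lambda})\subset\J(a^\lambda)^2.
\end{equation}

\begin{lem}\label{legendre}
Let $\gta\neq0$ be an ideal, $a\neq0$, $k\geq1$ and $\lambda=2^{-j}$ with $j\geq0$. On every arc:
\begin{itemize}
\item[(i)] $\frac12\nu(D^{2k}\gta)\leq\sup_{\rho>0}\big(\nu_\rho(\gta)-k\rho\big)\leq\nu(D^k\gta)$;
\item[(ii)] $\lambda\nu_\rho(a)-3\rho\leq\nu_\rho(\J(a^\lambda))\leq\lambda\nu_\rho(a)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The second inequality is clear. Put $d:=\nu(D^{2k}\gta)$. Separating the derivatives of order $\leq2k$ from the others gives $\nu_\rho(\gta)\geq\min\{d,2k\rho\}$. Let $\rho$ tend to $d/2k$.

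(ii) The second inequality holds because $a\in\J(a^\lambda)^{2^j}$ by \eqref{subadd}. If $b\in\J(a^\lambda)$, the mean value inequality gives
$$
\sup_{B(z,r)}|b|\leq Cr^{-3}\sup_{B(z,2r)}|a|^\lambda.
$$
Taking $z=\gamma(s)$ and $r=|s|^\rho$ gives the first inequality.
\end{proof}

\section{The real Nullstellensatz in terms of the real-analytic radical}\label{s2}

We keep the notation of \S\ref{gen}. The passage through completions below follows Ruiz's proof of the Artin--Lang property in the compact case (\cite{ru}, \cite[Ch.~VIII]{abr}). To handle non-compact zero-sets we add one inequality at each step of an induction.

\begin{thm}\label{psatz}
Let $h\in\An^r$ and let $Y\subsetneq\Omega$ be an invariant analytic set that contains $S:=\{x\in M:\ h_1(x)\geq0,\ldots,h_r(x)\geq0\}$. Then there is $\beta=\sum_kb_k^2\in\Sigma$ such that $-\beta\in\Sigma[h]$ and the common zeros of the $b_k$ lie in $Y$. Moreover, every non-zero closed prime has the Artin--Lang property.
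\end{thm}
\begin{proof}
Write $P:=\Sigma[h]$. We argue by induction on $d:=\dim Y$.

\medskip\noindent{\sc Step 1.} \emph{If $Y=\varnothing$, then $-1\in P$.}

Exhaust $\Omega$ by invariant holomorphically convex compact sets $K_j$, and let $A_j$ be the completion of $\An$ for the supremum norm $\|\cdot\|_j$ on $K_j$. In $A_j$ the elements $c\pm a$ are squares if $c>\|a\|_j$. So a prime cone of $A_j$ containing $h$ yields a character $A_j\to\R$ that is non-negative on $h$, that is, a point of $S$. As $S=\varnothing$, the element $-1$ lies in the preordering of $A_j$ generated by $h$.

Approximating the coefficients of this representation, we find finite sums $p_j=\sum_kc_{jk}^2\prod_{i\in I_{jk}}h_i$ with $c_{jk}\in\An$ and $\|1+p_j\|_j$ as small as we like, while $\sum_k\|c_{jk}\|_j^2\leq C_j$ for a constant $C_j$ independent of the accuracy. Choose them successively so that $\|p_j\|_j\leq2$ and $\pi_j:=\prod_{i\leq j}(1+p_i)$ satisfies $\|\pi_j\|_j^2\leq2^{-j}/(2C_{j+1}+4)$. Letting $j\to\infty$ in
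$$
\pi_j^2=1+\sum_{i\leq j}\pi_{i-1}^2(2p_i+p_i^2),\qquad\pi_0=1,
$$
we obtain $-1\in P$.

\medskip\noindent{\sc Step 2.} \emph{If the first assertion holds in dimension $<d$, then every closed prime $\gtp$ with zero-set $Y_0$ of dimension $\leq d$ has the Artin--Lang property.}

Let $c_1,\ldots,c_l\in\An$ be positive in an admissible ordering, and suppose that they are not simultaneously positive at any point of $Y_0\cap M$. Take $q\in\Sigma\cap\gtp$ with real zero-set $Y_0\cap M$. The set $\{-q\geq0,\ c_i\geq0\}$ lies in $Y_0\cap\{\prod c_i=0\}$, which has dimension $<\dim Y_0$. Hence $-\sum_kb_k^2\in\Sigma[-q,c]$ with some $b_k\notin\gtp$. In the given ordering this element is both negative and non-negative, a contradiction.

\medskip
Assume now the first assertion in dimension $<d$. Let $Y_j$ be the components of $Y$, with ideals $\gtp_j$.

\medskip\noindent{\sc Step 3.} \emph{For $\gtp=\gtp_j$, the support of the preordering $\hat P$ of $\kappa[[t]]$ generated by the image of $P$ contains a power $(t)^{\ell_j}$, $\ell_j\geq1$.}

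Otherwise the abstract Positivstellensatz gives a prime cone $\alpha\supset\hat P$ with $|t|>0$. It induces an admissible ordering on $\kappa$, because a unit of $\kappa[[t]]$ is its constant term times a square. The set
$$
\gtq:=\{a\in\An_\gtp:\ |\hat a|\leq|t|^K\text{ at $\alpha$ for all }K\}
$$
is a non-maximal prime ideal. Thus $\gtq\cap\An$ is a closed prime whose zero-set $Z$ strictly contains $Y_j$; in particular $Z\not\subset Y$. Choose $F_1,\ldots,F_l\in\gtq\cap\An$, where $l=\operatorname{codim}Z$, with a Jacobian minor $J\notin\gtq$ in the coordinates $(x',t)$. Choose $H\in\An\setminus\gtq$ that vanishes on $Y$ and on the components of $\{F=0\}$ other than $Z$. (If $\gtq=0$, there is no $F_i$ and $J=1$.)

For some $k$, the functions $J^2$, $H^2$ and all $h_i\notin\gtq$ are $\geq2|t|^k$ at $\alpha$. By Step 2 and Lemma \ref{transfer} there are real points $x\to y$ at which these functions are $\geq|t(x)|^k>0$, while $|F_i(x)|\leq3|t(x)|^{2k+1}$. As $F(x)=o(J(x)^2)$, Newton's method gives a real zero $x^*$ of $F$ at distance $O(|F(x)|/|J(x)|)=o(|t(x)|^k)$ from $x$. Then $H(x^*)\neq0$, so $x^*\in Z\setminus Y$. Moreover $h_i(x^*)>0$ if $h_i\notin\gtq$ and $h_i(x^*)=0$ if $h_i\in\gtq$. Thus $x^*\in S\setminus Y$, a contradiction.

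\medskip\noindent{\sc Step 4.} \emph{Conclusion.}

Let $b_1,b_2,\ldots\in\An$ generate the coherent sheaf $\prod_j\gtp_j^{\ell_j}\an_\Omega$, scaled so that $\beta:=\sum_kb_k^2\in\Sigma$. Fix $\gtp=\gtp_j$. By Step 3, $-\hat\beta\in\hat P$. We lift this relation modulo $\gtp^{2\ell_j+1}\An_\gtp$ and clear denominators. This gives $\Delta\notin\gtp$ and finitely many $c_{kl}\in\gtp$ such that
$$
-\Delta^2\beta+\sum_{k,l}c_{kl}b_kb_l\in P.
$$
Expanding $\sum_k(\Delta^2b_k-\sum_lc_{kl}b_l)^2$ and using Lagrange's identity, we see that
$$
\Big(\Delta^4+\sum_{k,l}c_{kl}^2\Big)\beta-2\Delta^2\sum_{k,l}c_{kl}b_kb_l\in\Sigma.
$$
Adding $2\Delta^2$ times the first relation yields $\beta\,(\sum c_{kl}^2-\Delta^4)\in P$. Multiply by the square of a function that is not in $\gtp$ and vanishes on the other components of $Y$. We obtain $h'_j\in\An$ and $e_j\in\An\setminus\gtp_j$ such that $\beta h_j'\in P$ and $h'_j=-e_j^2$ on $Y$.

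For suitable $\varepsilon_j>0$, the function $h':=\sum_j\varepsilon_jh_j'\in\An$ satisfies $\beta h'\in P$. The set $S\cap\{h'\geq0\}$ lies in $Y':=Y\cap\bigcap_j\{e_j=0\}$, and $\dim Y'<d$. By induction $-\beta'\in P+h'P$ for some $\beta'=\sum_l{b'_l}^2$ with the common zeros of the $b_l'$ in $Y'$. Hence $-\beta\beta'=-\sum_{k,l}(b_kb_l')^2\in P$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
The inclusion $\widetilde{\ra{\gta}}\subset\ideal(\ceros(\gta))$ is clear. For the converse we replace $\gta$ by its preimage in $\an(\R^n)$ and assume $X=\R^n$. Let $0\neq g\in\ideal(\ceros(\gta))$. By \cite[Lem.~4.1]{abf} there is $f\in\tilde\gta$ with $\ceros(f)=\ceros(\gta)$. Extend $f,g$ to a connected invariant Stein neighbourhood of $\R^n$. Theorem \ref{psatz} for $h=-f^2$ and $Y=\{g=0\}$ gives
$$
\sum_kb_k^2+\theta_0=\theta_1f^2,\qquad\theta_0,\theta_1\in\Sigma,
$$
where $g$ vanishes at all common complex zeros of the $b_k$.

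Fix $x\in\R^n$. By \cite[Lem.~2.3]{abf} there is $w\in\an(\R^n)$ with $w(x)\neq0$ and $wf\in\gta$. Then $wb_k\in\ra{\gta}$ for all $k$. By R\"uckert's Nullstellensatz a power $g^l$ lies in $(b_1,\ldots,b_N)\an_{\R^n,x}$. By Cartan's theorems $w'g^l\in(b_1,\ldots,b_N)$ for some $w'$ with $w'(x)\neq0$. Thus $ww'g\in\ra{\gta}$. As $x$ is arbitrary, $g\in\widetilde{\ra{\gta}}$.
\end{proof}

\section{Sums of squares on singular surfaces}\label{s3}

We need the following theorem \cite{cop,be1}: \emph{if the fraction field of a two-dimensional excellent henselian local domain with residue field $\R$ is not formally real, then $-1$ is a sum of two squares in it.} We control the denominators by means of the fact that Jacobians annihilate the stable endomorphisms of maximal Cohen--Macaulay modules \cite{wa}, whose short proof we recall in our case.

\begin{lem}\label{surface}
Let $F,E\in\an_3$ with $E\geq0$ on $\R^3$. Let $e\in\R^3$ and $F':=\partial_eF$. There are finitely many $a_k,b_k\in\an_3$ such that every formal arc $\xi$ with $F(\xi)=0$ and $F'(\xi)E(\xi)\neq0$ satisfies
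\begin{itemize}
\item[(i)] $\sum_ka_k(\xi)^2=E(\xi)\sum_kb_k(\xi)^2$;
\item[(ii)] $\min_k\{\nu_\xi(a_k),\ \nu_\xi(b_k)+\tfrac12\nu_\xi(E)\}\leq\nu_\xi(F')+\tfrac12\nu_\xi(E)$.
\end{itemize}
\end{lem}
\begin{proof}
If $E(0)>0$, take $a_1=\sqrt E$ and $b_1=1$. We may thus assume $E(0)=0$, and also that some arc $\xi$ as in the statement exists. Then
$$
B:=\R\{x_1,x_2,x_3,y\}/(F,\,y^2+E)
$$
is a two-dimensional complete intersection. Let $J:=2yF'$ be its Jacobian minor in the directions $\partial_e,\partial_y$, and let $\mathcal Q$ be the set of minimal primes of $B$ that do not contain $J$. For $\gtq\in\mathcal Q$ the ring $B_\gtq$ is a field. It is not formally real: $J$ vanishes on the real zeros of $y^2+E$, so by Risler's Nullstellensatz it belongs to every real prime of $B$.

By the theorem quoted above, Hamilton's quaternions $\HH=\C\oplus\C\mathbf j$ split over $B_\gtq$. So they act on $B_\gtq^2$, which is free of rank one over $B_\gtq\otimes\C$. Take a finitely generated $\HH\otimes B$-submodule that spans $\bigoplus_{\gtq\in\mathcal Q}B_\gtq^2$, and let $U$ be its double dual over a Noether normalisation of $B$. Reflexive modules over a two-dimensional regular local ring are free, so $U$ is an $\HH\otimes B$-module of depth two. We claim:
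\begin{equation}\label{stable}
J\cdot\mathrm{id}_U\ \text{\emph{factors through a finite free module over }}B_\C:=B\otimes\C.
\end{equation}

Let $(w_1,w_2,z_1,z_2)$ be linear coordinates such that $B$ is finite over $B_0:=\R\{w\}$. Write the two equations $G_1,G_2$ of $B$ as
$$
G_i(w,z)-G_i(w,z')=\sum_lG_{il}\cdot(z_l-z_l').
$$
By Cramer's rule $\det(G_{il})=\sum_r\beta_r\otimes\beta_r'\in B\otimes_{B_0}B$ annihilates the ideal of the diagonal. Therefore $u\mapsto\sum_r\beta_r\otimes\beta'_ru$ is a $B_\C$-linear map $U\to B\otimes_{B_0}U$. Its target is free over $B_\C$, since $U$ is free over $\C\{w\}$. Its composition with the multiplication $B\otimes_{B_0}U\to U$ is $\det(\partial G/\partial z)$. This applies to a dense set of coordinate systems, so $J$ is an $\R$-linear combination of the minors obtained. This proves \eqref{stable}.

Thus $Ju=\sum_r\varphi_r(u)u_r$ for some $u_r\in U$ and some $B_\C$-linear maps $\varphi_r:U\to B_\C$. Localising at $\gtq\in\mathcal Q$ and taking traces, we get $J=\sum_r\varphi_r(u_r)$ in $B_\gtq\otimes\C$. If $\varphi$ is $B_\C$-linear, so is $\varphi^*(u):=\overline{\varphi(\mathbf ju)}$. In rank one we have $\varphi(u)\varphi^*(\mathbf ju)=\varphi(\mathbf ju)\varphi^*(u)$, that is,
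$$
\varphi(u)\overline{\varphi(u)}+\varphi(\mathbf ju)\overline{\varphi(\mathbf ju)}=0\quad\text{in }B_\gtq.
$$
Let $c_k=a_k+yb_k$, with $a_k,b_k\in\an_3$, list the real and imaginary parts of all $\varphi_r(u_r)$ and $\varphi_r(\mathbf ju_r)$. Modulo each $\gtq\in\mathcal Q$ we have $\sum_kc_k^2=0$, and $J$ is a sum of some of the $c_k$.

The evaluations at $(\xi,\pm\sqrt{-E(\xi)})$ are homomorphisms $B\to\C[[s^{1/2}]]$ that do not kill $J$, so each of them kills some $\gtq\in\mathcal Q$. Adding the identities $\sum_kc_k^2=0$ for the two signs gives (i). The expression of $J$ gives (ii).
\end{proof}

\section{A uniform exponent for germs in three variables}\label{s4}

The goal of this section is the local form of Theorem \ref{main}.

\begin{thm}\label{local}
There is an absolute constant $m_0$ with the following property. If $f,g\in\an_3$ and $|g|\leq|f|$ near $0\in\R^3$, then $g^{2m_0}+\sum_{k\geq1}a_k^2\in f\an_3$ for some $a_k\in\an_3$, the series being normally convergent near $0\in\C^3$.
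\end{thm}

We say that a tuple $p=(p_1,\ldots,p_N)$ in $\an_3$ is \emph{isotropic along} an arc if $\nu(\sum_ip_i^2)>2\nu(p)$. The product $p\otimes p':=(p_ip'_l)_{i,l}$ generates the product of the two ideals, and its sum of squares is the product of the two sums of squares. So it is isotropic along an arc if $p$ is and $\nu(p')<\infty$.

We will build a tuple of controlled order that is isotropic along all arcs on which $f$ is much smaller than $g$. We first treat the arcs that lie close to a surface of bounded multiplicity.

\subsection{A single scale}

\begin{prop}\label{scale}
There is an absolute constant $c_0$ with the following property. Let $\gtf,\gtg$ be non-zero ideals of $\an_3$ such that $\nu(\gtf)\leq2\nu(\gtg)$ on all real arcs, and let $L\geq1$ be an integer. Then there is a tuple $p$ with $\gtg^{c_0L^7}\subset(p)$ that is isotropic along every arc for which $b:=\nu(\gtg)$ is finite and positive and
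\begin{equation}\label{drop}
\nu(\gtf)\geq\eta b,\qquad\nu_{b/L}(\gtf)\leq(\eta-1/L)\,b\qquad\text{for some }\eta\in[10,11].
\end{equation}
\end{prop}
\begin{proof}
Put $\delta:=1/(250L^3)$ and $K:=4000L^3$, so that $K\delta=16$.

\medskip\noindent{\sc Step 1.} \emph{Construction of $p$.}

On real arcs we have
\begin{equation}\label{realder}
\nu(D^{4\ell}\gtf)\leq4\nu(D^\ell\gtg)\qquad(\ell\geq0).
\end{equation}
This is clear for $\ell=0$. For $\ell\geq1$, (A1) and Lemma \ref{legendre}(i) give
$$
\nu(D^{4\ell}\gtf)\leq2\sup_\rho(\nu_\rho(\gtf)-2\ell\rho)\leq4\sup_\rho(\nu_\rho(\gtg)-\ell\rho)\leq4\nu(D^\ell\gtg).
$$

Fix reductions of $\gtf$ and of each $D^\ell\gtg$ as in (A4). A \emph{datum} consists of
\begin{itemize}
\item one of the three generators $\phi$ of the reduction of $\gtf$;
\item a vector $e=(1,e_2,e_3)$ with $e_2,e_3\in\{0,\ldots,11L\}$;
\item integers $1\leq i\leq11L$ and $0\leq\ell\leq L$ with $\partial_e^i\phi\neq0$;
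\item one of the three generators $\psi$ of the reduction of $D^\ell\gtg$.
\end{itemize}
There are $O(L^4)$ data. Given a datum, put $F:=\partial_e^{i-1}\phi$ and $F':=\partial_eF$. By \eqref{realder} and (A3), a large multiple $\omega$ of the sum of the squares of generators of $D^{4\ell}\gtf$ satisfies
$$
E:=\omega-\psi^8\geq0\quad\text{on }\R^3.
$$
Let $a_k,b_k$ be given by Lemma \ref{surface}, and let $q$ be the tuple formed by the $a_k$ and the $\psi^4b_k$. For $a\in\an_3$ define
$$
\mathsf N(a):=\sum_{k<K}\frac{(-F)^k}{k!}\Big(\frac1{F'}\partial_e\Big)^ka.
$$
Then ${F'}^{2K}\mathsf N(a)\in\an_3$. We attach to the datum the tuple formed by ${F'}^{2K}\mathsf N(q)$ and by generators of $\gtg^{22K+16}$. Let $p$ be the product of the tuples of all data (and of generators of $\gtg$). Its ideal contains $\gtg^{c_0L^7}$ for an absolute constant $c_0$.

Fix an arc $\gamma$ as in the statement. It remains to find one datum whose tuple is isotropic along $\gamma$. From now on all orders and radii are measured in units of $b$, so that $\nu(\gtg)=1$.

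\medskip\noindent{\sc Step 2.} \emph{Choice of $\phi$, $e$ and $i$.}

By \eqref{drop} there is $\rho_1\geq1/L$ such that $\nu_{\rho_1}(\gtf)=\eta-1/L\in[9,11]$. Choose $\phi$ with $\nu_{\rho_1}(\phi)=\nu_{\rho_1}(\gtf)$. The minimum that defines $\nu_{\rho_1}(\phi)$ is attained by derivatives of some order $k\leq11L$. The corresponding leading coefficient of $\partial_e^k\phi(\gamma)$ is a non-zero form of degree $k$ in $e$, so it is non-zero at one of our vectors $e$. For this $e$, the concave piecewise linear function
$$
W(\rho):=\min_{k\geq0}\big(\nu(\partial_e^k\phi)+k\rho\big)
$$
satisfies $W(\rho_1)=\eta-1/L$. It reaches the value $\eta$, because $\nu(\phi)\geq\eta$. In between, its slopes lie in $\{1,\ldots,11L\}$. So one slope $i$ accounts for a rise of at least $1/(11L^2)$, hence for an interval of length at least $1/(121L^3)$.

Choose a rational $\rho\geq\rho_1$ such that this interval contains $[\rho,\rho+\delta]$. The term of index $i$ is minimal at $\rho$ and at $\rho+\delta$. For $F=\partial_e^{i-1}\phi$ this gives
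\begin{equation}\label{kant}
\begin{gathered}
\nu(F')\leq11,\qquad\nu(F)\geq\nu(F')+\rho+\delta,\\
\nu(\partial_e^kF)+k\rho\geq\nu(F')+\rho\quad(k\geq1).
\end{gathered}
\end{equation}

\medskip\noindent{\sc Step 3.} \emph{Moving the arc to the surface $\{F=0\}$.}

After replacing $s$ by a power, there is $r\in\C[[s]]$ of order $\rho$. By \eqref{kant},
$$
Z(z):=\frac{F(\gamma+rze)-F(\gamma)}{rF'(\gamma)}=z+O(z^2)
$$
has coefficients in $\C[[s]]$, so it is an invertible change of variable. The element $Z_0:=-F(\gamma)/(rF'(\gamma))$ has order $\geq\delta$. Let $z_0$ be defined by $Z(z_0)=Z_0$, and put $\xi:=\gamma+rz_0e$. Then
$$
F(\xi)=0,\qquad\nu_\xi(F')=\nu(F')\leq11.
$$
For $a\in\an_3$ write $a(\gamma+rze)=\sum_k\alpha_kZ^k$ with $\alpha_k\in\C[[s]]$. Along this line $\partial_e/F'$ is the derivative with respect to $F$. Hence $\mathsf N(a)(\gamma)=\sum_{k<K}\alpha_kZ_0^k$, whereas $a(\xi)=\sum_k\alpha_kZ_0^k$. Thus
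\begin{equation}\label{newton}
\mathsf N(a)(\gamma)-a(\xi)\quad\text{has order}\ \geq K\delta=16.
\end{equation}

\medskip\noindent{\sc Step 4.} \emph{Choice of $\ell$ and $\psi$, and conclusion.}

Let $\ell:=\lfloor1/\rho_1\rfloor\leq L$. By (A2), $\xi$ and $\gamma$ define the same $\nu_{\rho_1}$. So
$$
\nu_\xi(D^{4\ell}\gtf)\geq\nu_{\rho_1}(\gtf)-4\ell\rho_1\geq5,
$$
and $\nu_\xi(\omega)\geq10$. On the other hand $\nu_{\rho_1}(\gtg)\leq1$, so $\nu_\xi(D^k\gtg)+k\rho_1\leq1$ for some $k$, and necessarily $k\leq\ell$. We can therefore choose $\psi$ with $\nu_\xi(\psi)\leq1$. Then $\nu_\xi(E)=8\nu_\xi(\psi)\leq8$.

Lemma \ref{surface}(ii) now gives $\mu:=\nu_\xi(q)\leq11+4=15$. By Lemma \ref{surface}(i), $\sum q_k^2=\omega\sum b_k^2$ at $\xi$. This has order at least $10+2(\mu-4)=2\mu+2$. By \eqref{newton}, the tuple $\mathsf N(q)(\gamma)$ has order $\mu$, and its sum of squares has order at least $\min\{2\mu+2,\mu+16\}>2\mu$.

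So ${F'}^{2K}\mathsf N(q)$ is isotropic along $\gamma$, of order $\leq22K+15$. The generators of $\gtg^{22K+16}$ have larger order, so appending them preserves isotropy.
\end{proof}

\subsection{All scales}
If $f$ has high multiplicity near an arc, we replace $f$ and $g$ by approximate $2^j$-th roots. The cost of Proposition \ref{scale} is then divided by $2^j$, which makes the total cost summable.

\begin{prop}\label{all}
There is an absolute constant $c_1$ with the following property. Let $f,g\in\an_3$ satisfy $|g|\leq|f|$ on $\R^3$, with $g\neq0$ and $g(0)=0$. Then there is a tuple $p$ such that $\nu(p)\leq c_1\nu(g)$ on all arcs, and $p$ is isotropic along every arc with $\nu(g)<\infty$ and $\nu(f)\geq11\nu(g)$.
\end{prop}
\begin{proof}
Put $\gtg_j:=\J(g^{2^{-j}})$ for $j\geq0$. Put $\gtf_0:=(f)$ and $\gtf_j:=D^6\J(f^{2^{-j}})$ for $j\geq1$. On real arcs we have
\begin{equation}\label{realj}
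\nu(\gtf_j)\leq2\nu(\gtg_j).
\end{equation}
This is clear for $j=0$. For $j\geq1$, Lemma \ref{legendre} and (A1) give
$$
\tfrac12\nu(\gtf_j)\leq\sup_\rho\big(2^{-j}\nu_\rho(f)-3\rho\big)\leq\sup_\rho\big(2^{-j}\nu_\rho(g)-3\rho\big)\leq\nu(\gtg_j).
$$
On all arcs $\nu(\gtg_{j+1})\leq\frac12\nu(\gtg_j)$ by \eqref{subadd}. Also, by Lemma \ref{legendre}(ii),
\begin{equation}\label{half}
\nu(\gtf_{j+1})\geq2^{-j-1}\nu_\rho(f)-9\rho\geq\tfrac12\nu_\rho(\gtf_j)-9\rho\qquad(\rho>0).
\end{equation}

Set $\eta_j:=10+\frac1{j+1}$ and $L_j:=19(j+1)(j+2)$, so that $\eta_j-\eta_{j+1}=19/L_j$. For each of the finitely many $j$ with $\gtg_j\neq\an_3$, apply Proposition \ref{scale} to $(\gtf_j,\gtg_j,L_j)$. Let $p$ be the product of the resulting tuples. Then $\nu(p)\leq c_1\nu(g)$ for any integer $c_1\geq c_0\sum_{j\geq0}2^{-j}L_j^7$.

Consider an arc with $\nu(g)<\infty$ and $\nu(f)\geq11\nu(g)$, and write $b_j:=\nu(\gtg_j)$. Let $j$ be the largest index such that $b_j>0$ and $\nu(\gtf_j)\geq\eta_jb_j$; the index $0$ has these properties. Then
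$$
\nu(\gtf_{j+1})\leq\eta_{j+1}b_{j+1}.
$$
Indeed, this follows from maximality if $b_{j+1}>0$. If $b_{j+1}=0$, then $\gtg_{j+1}=\an_3$, so $\gtf_{j+1}=\an_3$ by \eqref{realj}. Now \eqref{half} with $\rho=b_j/L_j$ gives
$$
\nu_{b_j/L_j}(\gtf_j)\leq\eta_{j+1}b_j+18\,b_j/L_j=(\eta_j-1/L_j)\,b_j.
$$
This is \eqref{drop}. So the $j$-th factor of $p$ is isotropic along the arc, and so is $p$.
\end{proof}

\subsection{From inequalities to identities}
The next lemma is in the spirit of the Bergman kernel proof of the Hermitian Positivstellensatz \cite{cd}. Its exponent is uniform because of Skoda's division theorem \cite[Thm.~1]{sk}, which we use in this form. Let $u=(u_1,\ldots,u_N)$, $N\geq2$, be holomorphic on a ball of $\C^3$, and put $\|a\|_k^2:=\int|a|^2|u|^{-2k}$. \emph{If $k>3$ and $a$ is holomorphic with $\|a\|_{k+1}<\infty$, then $a=\sum_iu_ia_i$ with $a_i$ holomorphic and $\sum_i\|a_i\|_k^2\leq\frac k{k-3}\|a\|_{k+1}^2$.}

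\begin{lem}\label{skoda}
Let $u\neq0$ be a tuple of length $N\geq2$ in $\an_3$, and let $f,G,Q\in\an_3$. Assume that $\sum_iu_i^2-Q\in(f)$, and that $|Q|\leq\frac15|u|^2$ and $|G|\leq C|u|$ near $0\in\C^3$. Then $G^{12}+\sum_ka_k^2\in(f)$ for some normally convergent series of squares.
\end{lem}
\begin{proof}
Work on a small ball centred at $0$. Let $H_k$ be the real Hilbert space of invariant holomorphic functions with $\|a\|_k<\infty$. Let $(v_n)_n$ be an orthonormal basis of $H_4$. Then $\sum_n|v_n|^2$ is locally bounded, so $v:=(v_n)_n$ and $w:=(u_iu_lv_n)_{i,l,n}$ are holomorphic maps to $\ell^2$.

Apply Skoda's theorem twice and take invariant parts. Every $a\in H_6$ can then be written as $\langle c,w\rangle$, with $c$ a real vector and $|c|^2\leq10\|a\|_6^2$. Here $\langle\cdot,\cdot\rangle$ is the \emph{bilinear} pairing on $\ell^2$. The vector $c$ of least norm depends linearly on $a$. Multiplication by $Q$ maps $H_4$ to $H_6$ with norm $\leq\frac15$. Therefore $Qv=\Theta w$ for a real operator $\Theta$ with $\|\Theta\|^2\leq\frac{10}{25}$. It follows that
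$$
\langle(1-\Theta^t\Theta)w,w\rangle=\Big(\Big(\sum_iu_i^2\Big)^2-Q^2\Big)\langle v,v\rangle\in(f).
$$
As $G^6\in H_6$, we have $G^6=\langle c,w\rangle$ for some real $c$. For small $\varepsilon>0$ the operator $1-\Theta^t\Theta-\varepsilon cc^t$ is positive, so it has a real symmetric square root $\Lambda$. Then $\varepsilon G^{12}+\langle\Lambda w,\Lambda w\rangle\in(f)$, and $\langle\Lambda w,\Lambda w\rangle$ is a normally convergent sum of squares of invariant functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume $g\neq0$ and $f(0)=0$, so $g(0)=0$. Take $p$ from Proposition \ref{all}, and put
$$
u:=(g^{11}p,\,fp),\qquad Q:=g^{22}\sum_ip_i^2,\qquad G:=g^{c_1+11}.
$$
Clearly $\sum_iu_i^2-Q\in(f)$, and $|G|\leq C|u|$ by (A3). Every arc with $Q(\gamma)\neq0$ satisfies $\nu(Q)>2\nu(u)$. If $\nu(f)\geq11\nu(g)$ this holds by isotropy, and otherwise it holds because $\nu(fp)<\nu(g^{11}p)$. By curve selection, $|Q|\leq\frac15|u|^2$ near $0\in\C^3$. Lemma \ref{skoda} gives the result with $m_0:=6(c_1+11)$.
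\end{proof}

\section{\L ojasiewicz's radical and the real-analytic radical}\label{s5}

The local identities of Theorem \ref{local} need not come from a coherent sheaf of ideals, so we cannot glue them directly. We glue their truncations instead, at a bounded cost in the exponent.

\begin{lem}\label{glue}
Let $R$ be a noetherian local $\R$-algebra of dimension $\leq d$, let $P$ be a preordering of $R$ and let $g\in R$. Suppose that $-g^{2m}\in P_\gtp+\gtp^KR_\gtp$ for every prime $\gtp$ and every $K$, where $P_\gtp$ is the preordering generated by $P$ in $R_\gtp$. Then $-g^{2m(d+1)}\in P$.
\end{lem}
\begin{proof}
Let $I$ be the support of $P$. Then $I_\gtp$ is the support of $P_\gtp$. We show by induction on $i$ that $g^{2m(i+1)}\in I_\gtp$ for all $\gtp$ of height $\leq i$. By induction, the class of $g^{2mi}$ in $R_\gtp/I_\gtp$ is supported at most at the closed point. So $g^{2mi}\gtp^K\subset I_\gtp$ for some $K$. Multiplying the hypothesis by the square $g^{2mi}$ gives $-g^{2m(i+1)}\in P_\gtp$, so $g^{2m(i+1)}\in I_\gtp$.
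\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $m:=4m_0$. We may assume that $X$ is connected of positive dimension and that $f\neq0$. Choose a connected Stein complexification $\Omega$ of $X$ to which $f$ and $g$ extend, and put $P:=\Sigma+f\An$. Fix $x\in X$, with maximal ideal $\gtm_x\subset\An$.

\medskip\noindent{\sc Step 1.} \emph{For every prime $\gtp\subset\gtm_x$ and every $K$ we have $-g^{2m_0}\in P_\gtp+\gtp^K\An_\gtp$.}

If $\gtp=0$, then $f$ is a unit and this is clear. If $\gtp$ has height $3$, then $\gtp=\gtm_x$, and we truncate the identity of Theorem \ref{local}.

Let $\gtp$ have height $1$ or $2$. Put $E:=f^2-g^2$ and use the notation of \S\ref{taylor}. By Theorem \ref{psatz}, $\gtp$ has the Artin--Lang property. The series $E_K:=\hat E+2|t|^{2K}$ is non-negative at every prime cone of $\kappa[[t]]$ that induces an admissible ordering on $\kappa$. Otherwise $E$ would be negative somewhere on $X$, by the Artin--Lang property if $t=0$ at the cone and by Lemma \ref{transfer} if not.

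By compactness of the constructible topology, there are $\theta_1,\ldots,\theta_l\in\Sigma\setminus\gtp$ such that $E_K\geq0$ at all prime cones at which their classes $\bar\theta_i\in\kappa$ are positive. We may assume that the $\bar\theta_i$ are independent modulo squares. Let $\kappa'$ be obtained from $\kappa$ by adjoining their square roots. Then $E_K$ is non-negative on the whole real spectrum of $\kappa'[[t]]$. By Scheiderer's theorem \cite[\S4]{sc}, such an element of a regular local ring of dimension $\leq2$ is a sum of squares.

Expand this sum in the basis of $\kappa'$ over $\kappa$ formed by the products of the square roots, and take the coefficient of $1$. We find that $E_K$ lies in the preordering of $\kappa[[t]]$ generated by the $\bar\theta_i$. Each $\bar\theta_i$ is $\hat\theta_i$ times a square. Hence $E\in\Sigma_\gtp+\gtp^K\An_\gtp$, so $-g^2=E-f^2\in P_\gtp+\gtp^K\An_\gtp$. Multiply by $g^{2m_0-2}$.

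\medskip\noindent{\sc Step 2.} \emph{Globalisation.}

Lemma \ref{glue} for $\An_{\gtm_x}$ gives $w_x\in\An$ with $w_x(x)\neq0$ and $-w_x^2g^{2m}\in P$. Countably many $w_{x_j}$ have no common zero on $X$. For suitable $\varepsilon_j>0$, the function $w:=\sum_j\varepsilon_jw_{x_j}^2$ satisfies $wg^{2m}+\theta=hf$ with $\theta\in\Sigma$ and $h\in\An$. As $w>0$ on $X$, it is the square of an invariant unit on a neighbourhood of $X$. Dividing by $w$ gives the required identity.

Finally, if $g^{2k}\leq f\in\gta$, the identity for the pair $(f,g^{2k})$ shows $g\in\ra{\gta}$. Thus $\rl{\gta}=\ra{\gta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The condition is clearly necessary. Conversely, by \cite[Lem.~4.1]{abf} there is $f_0\in\gta$, $f_0\geq0$, such that the square of each element of $\gta$ is locally bounded by a constant multiple of $f_0$. The same then holds for $g^{2\ell}$. So $g^{2\ell}\leq uf_0$ for a sufficiently large $u\in\an(X)$, and $g\in\rl{\gta}=\ra{\gta}$.
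\end{proof}

\begin{remark}\label{finite}
For the ring $\an_3$, and for $\an(X)$ with $X$ compact, Theorem \ref{main} holds with the same $m$ and \emph{finite} sums. These rings are regular and noetherian, and $f^2-g^2$ is non-negative on their real spectra \cite{ri,ru,abr}. So $f^2-g^2$ is a sum of squares in their localisations of dimension $\leq2$ \cite{sc}. Apply Lemma \ref{glue} to the preordering generated by $\pm f$, using Theorem \ref{local} in height $3$. For compact $X$, finitely many $w_x$ suffice.
\end{remark}

\subsection{Singular sets and higher dimension}
Smoothness cannot be omitted from Theorem \ref{main}, even for curves.

\begin{example}\label{cusps}
Let $X:=\bigcup_{j\geq1}\{y^{2j+1}=x^{2j+2},\ z=j\}\subset\R^3$ and $\gta:=x\an(X)$. On $X$ we have $y^2\leq x^2(1+x^2)^2$, so $y\in\rl{\gta}$. The local ring of $X$ at $(0,0,j)$ modulo $x$ is $\R[y]/(y^{2j+1})$. In it a relation $y^{2m}+\sum_ka_k^2=0$ forces $m>j$, as the terms of lowest degree cannot cancel. So $y\notin\ra{\gta}$.
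\end{example}

\begin{prop}\label{barrier}
Assume that $\rl{\gta}=\ra{\gta}$ for all saturated ideals of $\an(\R^n)$. Then there is a constant $C$ such that, for every positive definite form $q$ of degree $2d$ in $n-1$ variables, some non-zero sum of squares $\theta$ of degree $\leq Cd$ makes $\theta q$ a sum of squares of forms.
\end{prop}
\begin{proof}
Otherwise choose forms $q_j$ of degrees $2d_j>0$ that need multipliers of degree $>jd_j$. Use coordinates $(x,y)\in\R^{n-1}\times\R$. Let $\gta$ be the ideal of the functions whose germ at each point $(0,j)$ is a multiple of $(y-j)^2+q_j(x)$, and let $g:=\sin\pi y$. As in the proof of Corollary \ref{cor}, $g\in\rl{\gta}$. So $g^{2m}+\sum_ka_k^2\in\gta$ for some $m$.

Translate $(0,j)$ to the origin, and grade $\R[x,y]/(y^2+q_j)$ by $\deg x_i=1$ and $\deg y=d_j$. In the completion of this ring $g^m$ has order $md_j$. The terms of lowest degree of our identity give $\sum_k(b_k+yc_k)^2=0$, where the $b_k+yc_k$ are homogeneous of one degree $\leq md_j$ and not all zero. The sum can be taken finite. Then $\sum_kb_k^2=q_j\sum_kc_k^2$, and $\sum_kc_k^2$ is non-zero of degree $\leq2md_j$. This is a contradiction for $j\geq2m$.
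\end{proof}

\end{document}
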